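\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{structure}{Structure Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ol}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\Crt}{\operatorname{Crt}}
\newcommand{\re}{\operatorname{Re}}

\title{Weakly complete surfaces and the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Mongodi, Slodkowski and Tomassini, a complex surface with a real analytic plurisubharmonic exhaustion is a modification of a Stein space, or is proper over a curve, or is of Grauert type. In the last case it carries a proper pluriharmonic function, once a compact curve is removed or a double cover is taken. We give a short proof of the whole theorem. The main tool is the Dirichlet problem on the domains between two Levi flat levels of the exhaustion, whose solutions turn out to be pluriharmonic when the data are constant on the leaves.
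\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex manifold is \emph{weakly complete} if it has a smooth plurisubharmonic exhaustion function. Holomorphically convex manifolds have this property. So do Grauert's pseudoconvex domains in complex tori, where the levels of the exhaustion are foliated by dense complex leaves and all holomorphic functions are constant.

For surfaces, Ohsawa \cite{Ohs} proved that a single nonconstant holomorphic function forces holomorphic convexity. Diederich and Ohsawa \cite{DO} treated pseudoconvex domains with real analytic boundary, and Brunella \cite{Bru} examined real analytic exhaustions on the complements of certain curves. The general surface with a real analytic exhaustion was then classified by Mongodi, Slodkowski and Tomassini \cite{MST}. The purpose of this paper is to give a simpler proof of their result.

Throughout, $X$ is a connected noncompact complex manifold of dimension $2$, and $\alpha$ is a real analytic plurisubharmonic exhaustion of $X$, with critical set $\Crt(\alpha)$ and absolute minimum set $Z$. The surface is of \emph{Grauert type} if every connected component of every regular level of $\alpha$ is Levi flat with dense leaves. We call a nonconstant pluriharmonic function $\chi$ on a connected surface $Y$ \emph{generating} if it is proper as a map onto the interval $\chi(Y)$ and every plurisubharmonic function $u\not\equiv-\infty$ on $Y$ is of the form $\lambda\circ\chi$ with $\lambda$ convex. Properness has to be understood in this sense; see Example \ref{disc}.

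\begin{structure}[\cite{MST}]
Exactly one of the following holds:
\begin{itemize}
\item[i)] $X$ is a modification of a Stein space of dimension $2$;
\item[ii)] $X$ has a proper holomorphic map onto an open Riemann surface;
\item[iii)] $X$ is of Grauert type.
\end{itemize}
In case {\rm iii)} we have $\Ol(X)=\C$, and there are two possibilities:
\begin{itemize}
\item[iii-a)] $\dim_\R\Crt(\alpha)\le2$, the set $Z$ is a compact complex curve, and $X\setminus Z$ has a generating pluriharmonic function;
\item[iii-b)] $\dim_\R\Crt(\alpha)=3$, and some connected holomorphic double cover $X^*$ of $X$ has a generating pluriharmonic function.
\end{itemize}
\end{structure}

In \cite{MST} the trichotomy is obtained from the theory of minimal kernels and local maximum sets \cite{ST}, together with theorems of Nishino \cite{Ni} and Ohsawa \cite{Ohs}. The double cover requires the Thom--Mather tubular neighbourhood theorem and Sullivan's theorem on local Euler characteristics \cite{Sul}. The connectedness of the levels of $\chi$, which underlies the assertion on plurisubharmonic functions, is proved in the sequel \cite{MST2}. Later papers such as \cite{MS,BM} apply the classification, and we know of no other proof of it.

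We use none of these results. If the levels of $\alpha$ are not all Levi flat, Sard's theorem and the Hahn--Banach theorem lead to case i). If they are, we use the following fact (Lemma \ref{dirichlet}): on a domain bounded by regular levels, all smooth boundary data that are constant on the leaves have pluriharmonic extensions. When the leaves are compact, the data form an infinite dimensional space, and this produces holomorphic functions and case ii). When the leaves are dense, the same fact produces $\chi$ on $X\setminus Z$ and shows that its levels are connected. Finally, an explicit formula continues $\p\chi$ meromorphically across $Z$. The continuation has poles in case iii-a) and none in case iii-b).

Several ingredients come from earlier work. The conclusion of Section \ref{notflat} is close to the theorem of \cite{DO}, and the duality argument there, including the use of squares as test functions, is adapted from Sibony \cite[\S2]{Sib}. Proving that a harmonic function is pluriharmonic by integration by parts goes back to Grauert and Riemenschneider \cite{GR} and Siu \cite{Siu}; for its use on weakly complete K\"ahler manifolds see Napier and Ramachandran \cite{NR}. In dimension $2$ it needs no K\"ahler metric. Complexifying $\alpha$ and freezing the conjugate variable is the method of Segre varieties, as applied to Levi flat hypersurfaces in \cite{BG}. From \cite{MST} we keep the use of the closed form $d^c\alpha$ on Levi flat levels, the extension of $\chi$ by $-\infty$, and the description of the double cover by pairs of germs $\pm h$ normalized through the order of vanishing of $\alpha$.

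Section \ref{examples} recalls the model examples. Sections \ref{notflat} and \ref{flat} prove the trichotomy, and Sections \ref{one} and \ref{two} prove iii-a) and iii-b). The classical theorems that we quote are stated in the Appendix as (A1)--(A6).

\section{Examples}\label{examples}

\begin{ex}[{\cite[\S2]{MST}}]
Let $N$ be the total space of a flat unitary line bundle with infinite monodromy over a compact Riemann surface, and let $|w|$ be the fibre norm. The hypersurfaces $\{|w|=r\}$, $r>0$, are Levi flat with dense leaves, and $\log|w|$ is pluriharmonic off the zero section. With $\alpha=|w|^2$, the surface $N$ belongs to case iii-a). With $\alpha=(\log|w|)^2$, the complement of the zero section belongs to case iii-b). Quotients of the latter by involutions show that the double cover cannot always be avoided \cite[\S4]{MST2}.
\end{ex}

\begin{ex}\label{disc}
The disc bundle $X=\{|w|<1\}\subset N$, with $\alpha=-\log(1-|w|^2)$, belongs to case iii-a). By Lemma \ref{unique} below, the pluriharmonic functions on $X\setminus Z$ are the functions $s\log|w|+t$. For $s\ne0$ they are proper onto their images, but they are never proper as maps to $\R$.
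\end{ex}

\section{Levels which are not Levi flat}\label{notflat}

\subsection{Preliminaries}
We assume that $\min\alpha=0$, so that $Z=\{\alpha=0\}$, and we put $X_c=\{\alpha<c\}$. By (A1) applied to $\Crt(\alpha)$, and by properness, $\alpha$ has finitely many critical values in each bounded interval. A \emph{regular value} will mean a positive noncritical value. The union of the regular levels is dense in $X$. By the maximum principle, $\alpha$ is constant on every connected compact complex analytic set.

We write $d^c=i(\bar\p-\p)$, so that $d^cu=-du\circ J$, and we fix a Hermitian metric with fundamental form $\omega$. On $X\setminus\Crt(\alpha)$, let $H=\ker d\alpha\cap\ker d^c\alpha$ be the field of complex lines tangent to the levels. For a smooth real function $u$, put $Lu=dd^cu(\xi,J\xi)$, where $\xi$ is any unit vector in $H$. The real analytic form
$$\Theta=d\alpha\wedge d^c\alpha\wedge dd^c\alpha$$
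vanishes at a noncritical point exactly when $L\alpha$ does.

\subsection{Points of infinite type}

\begin{theorem}\label{stein}
If $\Theta\not\equiv0$, then $X$ is a modification of a Stein space of dimension $2$.
\end{theorem}

Assume $\Theta\not\equiv 0$ for the rest of this section. In a chart $(z,w)$, let $\ell$ be the coefficient of $\Theta$, and let $V_1,V_2$ be the real and imaginary parts of $\alpha_w\p_z-\alpha_z\p_w$. These vector fields span $H$. Let $E$ be the set of noncritical points at which all the functions
\begin{equation}\label{words}
V_{j_1}\cdots V_{j_k}\ell\qquad(k\ge0)
\end{equation}
vanish. By the Leibniz rule, $E$ does not depend on the chart. The functions \eqref{words} extend holomorphically to a common complex neighbourhood, so $E$ is a closed real analytic subset of $X\setminus\Crt(\alpha)$. It has empty interior, since $\Theta\not\equiv0$. Along an integral curve of $V_j$ starting in $E$, each function \eqref{words} has zero Taylor series. Hence the local flows of $V_1$ and $V_2$ preserve $E$, as well as $\alpha$.

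\begin{lemma}\label{sard}
Almost every level of $\alpha$ is disjoint from $E$.
\end{lemma}

\begin{proof}
Let $S$ be the set of points of $E$ near which $E$ is a smooth real analytic hypersurface. The flows preserve $S$ and $E\setminus S$. By (A1), $E\setminus S$ is covered by countably many submanifolds of dimension at most $2$. By Sard's theorem, almost every $c$ is a noncritical value of $\alpha$, of $\alpha|_S$, and of the restrictions of $\alpha$ to these submanifolds. Fix such a $c$ and put $C=E\cap\{\alpha=c\}$, a compact set.

The set $C\setminus S$ is covered by countably many submanifolds of dimension at most $1$. If it contained a point $p$, it would contain the small surface formed by the points $\exp(sV_1)\exp(tV_2)p$. So $C\subset S$. Thus $C$ is a smooth real surface, and its tangent planes are $H$ by invariance. That is, $C$ is a compact complex curve.

Suppose that $C\neq\varnothing$. Since $H$ is tangent to $S$, it is the complex tangent bundle of $S$, and $\alpha|_S$ is a real analytic CR function. By (A2) it extends to a holomorphic function $F$ near $C$. As $dF\ne0$ along $C$, we have $\{F=c\}=C$ near $C$. The nearby fibres of $F$ are therefore compact curves, and they fill a neighbourhood of $C$. The function $\alpha$ is locally constant on each of them, so $L\alpha=0$ on this neighbourhood. This contradicts $\Theta\not\equiv0$.
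\end{proof}

\begin{lemma}\label{hb}
If a regular level $M=\{\alpha=c\}$ is disjoint from $E$, then some $\psi\in C^\infty(X)$ is strictly plurisubharmonic near $M$.
\end{lemma}

\begin{proof}
It suffices to find $u\in C^\infty(X)$ with $Lu>0$ on $M$, for then $\psi=u+m(\alpha-c)^2$ works for large $m$. If there is no such $u$, the Hahn--Banach theorem gives a probability measure $\nu$ on $M$ with $\int Lu\,d\nu=0$ for all $u$. Let $K$ be its support. Taking $u=\alpha$, we see that $\Theta=0$ on $K$.

Let $g$ be a smooth function on a chart $U$ which vanishes on $K\cap U$. For all $\rho\in C^\infty_c(U)$ we have
$$0=\int L(\rho^2g^2)\,d\nu=2\int\rho^2\,\bigl\|dg|_H\bigr\|^2\,d\nu .$$
So $V_1g$ and $V_2g$ also vanish on $K\cap U$. Starting from $g=\ell$, we obtain $K\subset E$ by induction, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein}]
The two lemmas give regular values $c_n\nearrow\infty$ and corresponding functions $\psi_n$. The function $\psi_n-\log(c_n-\alpha)$ exhausts $X_{c_n}$ and is strictly plurisubharmonic outside a compact set. By (A3), $X_{c_n}$ is a modification of a normal Stein space at finitely many points, and $\alpha$ descends to a continuous plurisubharmonic function on that space.

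Let $m<n$. By (A4), $\Ol(X_{c_n})$ is dense in $\Ol(X_{c_m})$, and the $\Ol(X_{c_n})$-hull of a compact set $K\subset X_{c_m}$ lies in $X_{c_m}$. By successive approximation $\Ol(X)$ is dense in every $\Ol(X_{c_n})$, so the $\Ol(X)$-hull of $K$ also lies in $X_{c_m}$. Thus $X$ is holomorphically convex. The fibres of its Remmert reduction are compact and connected, so each lies in a level of $\alpha$. Those near $\{\alpha=c_1\}$ are points, because $\psi_1$ is strictly plurisubharmonic there. Hence the reduction is a modification of a Stein space of dimension $2$.
\end{proof}

\section{Levi flat levels and compact complex curves}\label{flat}

From now on we assume $\Theta\equiv0$. A \emph{slice} is a connected component of a regular level. A \emph{slab} is a connected component of a set $\{a<\alpha<b\}$, where $b$ is a regular value and $a$ is either a regular value or negative. A slab is relatively compact, and its boundary is a finite union of slices. By the maximum principle, at least one of these slices lies in $\{\alpha=b\}$.

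Since $dd^c\alpha\ge0$ and $L\alpha=0$, the line $H$ lies in the kernel of $dd^c\alpha$. So on a slice $M$ the form $\eta=d^c\alpha|_M$ is closed. Its kernel is $H$, and it defines a foliation of $M$ by complex curves. Let $\Gamma_M\subset\R$ be the group of periods of $\eta$. We call $M$ \emph{minimal} if $\Gamma_M$ is dense in $\R$, and \emph{fibred} otherwise. The next lemma is standard (compare \cite{Tis}).

\begin{lemma}\label{periods}
In a minimal slice all leaves are dense, and every plurisubharmonic function defined near the slice is constant on it. In a fibred slice the leaves are the components of the fibres of a submersion onto a circle. In both cases, holomorphic functions defined near the slice are constant on the leaves.
\end{lemma}

\begin{proof}
If $M$ is fibred, then $\Gamma_M\subset T\Z$ for some $T>0$, and $\int\eta:M\to\R/T\Z$ is the required submersion. The leaves are compact, so holomorphic functions are constant on them.

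Let $M$ be minimal. Choose a vector field on $M$ on which $\eta$ equals $1$. Its flow $\phi_s$ preserves $\eta$. If $\gamma$ is a path from $x$ to $y$ and $s(t)=\int_{\gamma|[0,t]}\eta$, then the path $\phi_{-s(t)}(\gamma(t))$ is tangent to $H$. So the leaf through $x$ contains $\phi_{-s}(y)$ for all $s$ in a coset of $\Gamma_M$, and $y$ is in its closure. A plurisubharmonic function attains its maximum over $M$ at some point. It then equals this maximum on the leaf through that point, and on all of $M$ by upper semicontinuity. This applies to the real and imaginary parts of a holomorphic function.
\end{proof}

\begin{lemma}\label{dirichlet}
Let $D$ be a slab. Every smooth real function on $\p D$ which is constant on the leaves extends to a function $u\in C^\infty(\overline D)$ that is pluriharmonic in $D$.
\end{lemma}

\begin{proof}
By (A5), the equation $dd^cu\wedge\omega=0$ has a solution $u\in C^\infty(\overline D)$ with the given boundary values. At each point the eigenvalues of $dd^cu$ with respect to $\omega$ are of the form $\pm s$, so $(dd^cu)^2=-s^2\omega^2$.

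Along $\p D$ the form $du$ vanishes on $H$. Since $JH=H$, so does $d^cu$. Thus $d^cu|_{\p D}=g\eta$ for a smooth function $g$, and Stokes' theorem gives
$$-\int_Ds^2\omega^2=\int_{\p D}d^cu\wedge dd^cu=\int_{\p D}g\eta\wedge dg\wedge\eta=0 .$$
Hence $s\equiv0$.
\end{proof}

\begin{theorem}\label{fibration}
If some slice is fibred, then $X$ has a proper holomorphic map onto an open Riemann surface.
\end{theorem}

\begin{proof}
First, \emph{a slab $D$ with a fibred boundary slice has a nonconstant holomorphic function}. Indeed, by Lemmas \ref{periods} and \ref{dirichlet}, the pluriharmonic functions on $D$ form an infinite dimensional space, whereas $H^1(D,\R)$ is finite dimensional. So $d^cu=dv$ for some nonconstant pluriharmonic $u$ and some function $v$, and $u+iv$ is holomorphic.

Let $M\subset\{\alpha=a\}$ be a fibred slice. For a regular value $b>a$, let $\Omega_b$ be the component of $X_b$ containing $M$. Choose a regular value $b'>b$, and let $D\subset D'$ be the components of $\{a<\alpha<b\}$ and $\{a<\alpha<b'\}$ that border on $M$. The slab $D$ has a boundary slice $M'\subset\{\alpha=b\}$. This slice lies in $D'$, which has a nonconstant holomorphic function, so $M'$ is fibred by Lemma \ref{periods}. But $M'$ is also a boundary slice of $\Omega_b$. Hence there is a nonconstant $f\in\Ol(\Omega_b)$.

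By Lemma \ref{periods}, $df\wedge\p\alpha=0$ on the slices in $\Omega_b$, and so on all of $\Omega_b$. Near a smooth point of a reduced fibre of $f$ there are coordinates in which $f=\mathrm{const}+w^r$. There $dw\wedge\p\alpha=0$, so $\alpha$ is constant along the fibre. Therefore $\alpha$ is constant on each connected component of each fibre of $f$, and these components are compact. By (A6) they are the fibres of a proper holomorphic map of $\Omega_b$ onto a Riemann surface $R_b$.

A connected compact analytic subset of $X$ which meets $\Omega_b$ lies in a level of $\alpha$, hence in $\Omega_b$, hence in a fibre. So the fibres are the maximal connected compact analytic subsets of $X$ that meet $\Omega_b$, a description which does not involve $f$. It follows that $R_b$ is naturally an open subset of $R_{b'}$ for $b<b'$. The sets $\Omega_b$ exhaust $X$, so the maps glue to a proper map of $X$ onto the Riemann surface $\bigcup_bR_b$. This surface is noncompact because $X$ is.
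\end{proof}

If no slice is fibred, Lemma \ref{periods} shows that $X$ is of Grauert type. On a surface of Grauert type every slice is minimal, so $\Ol(X)=\C$ by the same lemma. In cases i) and ii), $X$ is holomorphically convex with a Remmert reduction of dimension $2$ and $1$ respectively. The three cases thus exclude one another, and the first part of the Structure Theorem is proved.

\section{Construction of proper pluriharmonic functions - I}\label{one}

In this section and the next, $X$ is of Grauert type. We first work away from $Z$.

\begin{theorem}\label{outside}
\leavevmode
\begin{itemize}
\item[a)] For every regular value $c$, the set $X_c$ is connected. The set $X\setminus Z$ has at most two components, and each of them meets every regular level in exactly one slice.
\item[b)] Each component $W$ of $X\setminus Z$ has a generating pluriharmonic function $\chi$ with $\alpha=\lambda_W\circ\chi$, where $\lambda_W:\chi(W)\to(0,\infty)$ is a real analytic bijection and $\lambda_W'>0$.
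\end{itemize}
\end{theorem}

We need two elementary lemmas.

\begin{lemma}\label{unique}
Let $u,v$ be pluriharmonic on a domain in $X$, with $v$ nonconstant and $du\wedge d\alpha=dv\wedge d\alpha=0$. Then $u=sv+t$ with $s,t\in\R$. On a slab, or on a component of $X\setminus Z$, every pluriharmonic function $u$ satisfies $du\wedge d\alpha=0$.
\end{lemma}

\begin{proof}
On a ball where $d\alpha$ and $dv$ do not vanish, $du=s\,dv$ for a real function $s$. Since $\p u=s\,\p v$, the function $s$ is holomorphic, hence constant. The first assertion follows by analytic continuation. The second holds because $u$ is constant on slices, and their union is dense.
\end{proof}

Let $\chi$ be a nonconstant pluriharmonic function on a connected surface $Y$. Every nonempty level of $\chi$ disconnects $Y$, so it is not contained in the proper complex analytic subset $\{\p\chi=0\}$. Therefore
\begin{equation}\label{chart}
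\text{every nonempty level of $\chi$ meets a chart $(z,w)$ in which $\chi=\re w$.}
\end{equation}

\begin{lemma}\label{generating}
Let $Y\subset X$ be a domain and $\chi:Y\to I$ a proper pluriharmonic map onto an open interval. Suppose that $\chi^{-1}(t)$ is a slice for all $t$ outside a closed discrete subset of $I$. Then $\chi$ is generating.
\end{lemma}

\begin{proof}
Let $u\not\equiv-\infty$ be plurisubharmonic on $Y$. By Lemma \ref{periods}, $u=\lambda\circ\chi$ outside the exceptional levels, for some function $\lambda$. On a coordinate box as in \eqref{chart}, the standard regularizations of $u$ depend only on $\re w$. They are thus convex functions of $\re w$, and so is their decreasing limit $u$. Hence $\lambda$ extends to a convex function on $I$. The plurisubharmonic functions $u$ and $\lambda\circ\chi$ agree almost everywhere, so they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outside}]
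a) By Lemma \ref{unique}, the pluriharmonic functions on a slab $D$ form a space of dimension at most $2$. By Lemma \ref{dirichlet}, every locally constant function on $\p D$ extends to one of them. So \emph{a slab has at most two boundary slices}.

Let $a<b$ be regular values. Each component of $\{a<\alpha<b\}$ has a boundary slice in $\{\alpha=b\}$, so it is attached to $\overline{X_a}$ along at most one slice. Hence different components of $X_a$ lie in different components of $X_b$. As $X$ is connected and $b$ is arbitrarily large, $X_a$ is connected.

The same holds for $X_b$, so each component of $\{a<\alpha<b\}$ is in fact attached to $\overline{X_a}$. It therefore has exactly one boundary slice in each of the levels $a$ and $b$. Now cut $X\setminus Z$ along an increasing sequence of regular values $(c_j)_{j\in\Z}$ with limits $0$ and $\infty$, where $c_0=a$ and $c_1=b$. The resulting slabs form disjoint chains, one through each boundary slice of the slab $X_a$. These chains, at most two in number, are the components of $X\setminus Z$. This proves a). It also shows that $W_{ab}=W\cap\{a<\alpha<b\}$ is a single slab for each component $W$.

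b) By Lemma \ref{dirichlet} with boundary values $0$ and $1$, each $W_{ab}$ has a nonconstant pluriharmonic function. By Lemma \ref{unique} it is unique up to affine transformations. After normalization on one fixed slab, these functions glue to a pluriharmonic function $\chi$ on $W$.

For a regular value $c$, let $\theta(c)$ be the value of $\chi$ on the slice $W\cap\{\alpha=c\}$. If $a<c<b$, the maximum principle on $W_{ab}$ puts $\theta(c)$ strictly between $\theta(a)$ and $\theta(b)$. So $\theta$ is strictly monotone, and we may take it increasing. Its values are dense in the open interval $\chi(W)$. Hence $\theta$ extends to a homeomorphism $(0,\infty)\to\chi(W)$, and $\chi=\theta\circ\alpha$ by continuity. Thus $\chi$ is proper onto its image, and it is generating by Lemma \ref{generating}.

Put $\lambda_W=\theta^{-1}$. In the charts \eqref{chart} we have $\alpha=\lambda_W(\re w)$, so $\lambda_W$ is real analytic and convex. A strictly increasing convex function on an open interval has positive derivative.
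\end{proof}

\section{Construction of proper pluriharmonic functions - II}\label{two}

Let $\chi$ be the function on $X\setminus Z$ given on each component by Theorem \ref{outside}. The following result completes the proof of the Structure Theorem.

\begin{theorem}\label{across}
If $\chi$ is unbounded below, then {\rm iii-a)} holds. If $\chi$ is bounded below, then {\rm iii-b)} holds.
\end{theorem}

\subsection{Continuation across the minimum set}

Let $p\in Z$, and let $B$ be a small coordinate ball centred at $p=0$ and relatively compact in its chart. By (A1), $B\setminus Z$ has finitely many components $B_j$.

\begin{lemma}\label{mero}
There is a closed meromorphic $1$-form $\sigma$ on $B$ such that $\sigma=s_j\,\p\chi$ on each $B_j$, with constants $s_j\in\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $B$ is small, $\alpha(x)=A(x,\bar x)$ with $A(x,y)$ holomorphic on $B\times B$. Choose $q\in B\setminus Z$ with $d\chi(q)\ne0$, and let $W$ be the component of $X\setminus Z$ containing $q$. Near $q$, write $\chi=F+\overline F$ with $F$ holomorphic, and put $F^*(y)=\overline{F(\bar y)}$. We may assume that $\kappa=F^*_{y_1}(\bar q)\ne0$. Near $(q,\bar q)$ we have
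$$A(x,y)=\lambda_W\bigl(F(x)+F^*(y)\bigr),$$
because both sides are holomorphic and they agree for $y=\bar x$. Differentiate in $x$ and in $y_1$, set $y=\bar q$, and divide. The nonzero factor $\lambda_W'$ cancels, and we obtain
$$\p\chi=dF=\kappa\,\frac{d_xA(x,\bar q)}{A_{y_1}(x,\bar q)}\qquad\text{near }q .$$
The right-hand side is a meromorphic form $\sigma\not\equiv0$ on all of $B$.

The identities $d\sigma=0$ and $d\alpha\wedge\re\sigma=0$ hold near $q$. They therefore hold on the complement of the poles of $\sigma$, which is connected. On a small ball in $B_j$ avoiding the poles, we can thus write $\sigma=\p u$ with $u$ pluriharmonic and $du\wedge d\alpha=0$. Lemma \ref{unique} gives $\sigma=s_j\,\p\chi$ on this ball, with $s_j$ real and nonzero, and the identity extends to $B_j$.
\end{proof}

\begin{lemma}\label{modulus}
Suppose that $\chi$ is bounded below. After an increasing affine change on each component of $X\setminus Z$, and after setting $\chi=0$ on $Z$, every point of $X$ has a neighbourhood on which $\chi=|h|$ with $h$ pluriharmonic.
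\end{lemma}

\begin{proof}
Subtract constants so that $\inf_W\chi=0$ for each component $W$, and put $\chi=0$ on $Z$. Then $\chi$ is continuous on $X$ and positive on $X\setminus Z$, so only points $p\in Z$ have to be considered.

The function $\chi^2$ is plurisubharmonic on $X$, since the mean value inequality is trivial on $Z$. In coordinates, its Laplacian is a locally finite measure which equals $2|\nabla\chi|^2$ off $Z$. So $\p\chi$ is square integrable on $B\setminus Z$. As there are finitely many $B_j$, the form $\sigma$ is square integrable on $B$, and hence has no poles. Write $\sigma=dG$ with $G$ holomorphic and $G(p)=0$, and put $h=\re G$. Then $d\alpha\wedge dh=0$ on $B$.

We claim that $\alpha=\Lambda\circ h$ near $p$, with $\Lambda$ real analytic near $0$. Take a complex line through $p$ on which $G$ is nonconstant. In a suitable local coordinate on this line, $G=\zeta^r$. So there is an arc in $\{h=0\}$ from $p$ to a point where $dh\ne0$. Near that point, $d\alpha\wedge dh=0$ gives $\alpha=\Lambda\circ h$, with $\Lambda$ real analytic on an interval $(-\epsilon,\epsilon)$. This identity persists on the component of $\{|h|<\epsilon\}$ containing the arc, which proves the claim.

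The function $\Lambda$ is nonconstant and $\Lambda(0)=0$. Multiplying $h$ by a constant, we may assume that $|\Lambda(t)|\sim|t|^n$ as $t\to0$, for some $n\ge1$. Consider a component $B_j\subset W$ with $p\in\overline{B_j}$. On $B_j$ we have $dh=s\,d\chi$ for a constant $s\neq0$. Both $h$ and $\chi$ vanish at $p$, so $h=s\chi$ on $B_j$. By analyticity, $\lambda_W(t)=\Lambda(st)$ for all small $t>0$, and thus
$$\lambda_W(t)\sim|s|^nt^n\qquad(t\to0^+).$$
This relation determines $n$ and $|s|$ in terms of $\lambda_W$. So $|s|$ depends only on $W$, and not on $p$ or $j$. Replacing $\chi$ by $|s|\chi$ on each $W$, we obtain $\chi=|h|$ near every $p\in Z$.
\end{proof}

\subsection{Proof of Theorem \ref{across}}

\emph{Suppose that $\chi$ is unbounded below on a component $W$.} Then $\chi\to-\infty$ at $\p W\subset Z$, so $\chi|_W$ extended by $-\infty$ is plurisubharmonic on $X$. Thus $X\setminus W$ is a closed pluripolar set. Such a set has no interior and disconnects no domain. In particular $W=X\setminus Z$, and $\chi$ is a generating function on $X\setminus Z$.

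The poles of the form $\sigma$ of Lemma \ref{mero} lie in $Z$. Conversely, suppose that $\sigma$ were holomorphic on a ball $B'$ centred at a point of $Z$. On the connected set $B'\setminus Z$, the function $\chi$ would be an affine function of the real part of a primitive of $\sigma$, which contradicts $\chi\to-\infty$. So $Z\cap B$ is the polar set of $\sigma$, and $Z$ is a compact complex curve. Since $\lambda_W'>0$, the set $\Crt(\alpha)$ is the union of $Z$ and $\{\p\chi=0\}$, and it has real dimension at most $2$. This is iii-a).

\medskip

\emph{Suppose that $\chi$ is bounded below}, and normalize it as in Lemma \ref{modulus}. Locally $Z$ is the zero set of a nonconstant pluriharmonic function, so $\dim_\R Z=3$ by \eqref{chart}. As $Z\subset\Crt(\alpha)\ne X$, we get $\dim_\R\Crt(\alpha)=3$.

Observe that a connected finite cover of a Grauert type surface, with the lifted exhaustion, is again of Grauert type. Indeed, the period group of a slice upstairs has finite index in that of its image.

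It suffices to find a connected double cover $\pi:X^*\to X$ and a pluriharmonic function $\chi^*$ on $X^*$ with
\begin{equation}\label{signed}
|\chi^*|=\chi\circ\pi .
\end{equation}
To see this, note that such a $\chi^*$ is an open map vanishing exactly on $\pi^{-1}(Z)$, so it takes both signs. By Theorem \ref{outside} a) for $X^*$, the sets $\{\chi^*>0\}$ and $\{\chi^*<0\}$ are the components of $X^*\setminus\pi^{-1}(Z)$, and each meets every regular level of $\alpha\circ\pi$ in one slice. On each of them $\alpha\circ\pi=\lambda_W(|\chi^*|)$ for some $W$. Hence $\chi^*$ is proper onto its image, and it is generating by Lemma \ref{generating}.

By Lemma \ref{modulus}, at each point of $X$ there is a pluriharmonic germ $h$ with $|h|=\chi$. By analyticity the only other one is $-h$. These germs form a holomorphic double cover of $X$, and evaluation of germs is a pluriharmonic function on it satisfying \eqref{signed}. If this cover is connected, we are done.

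Otherwise $\chi=|h|$ for a pluriharmonic function $h$ on $X$ itself. Then $\chi^*=h\circ\pi$ satisfies \eqref{signed} on any connected double cover, and it remains only to see that one exists. For a regular value $c$, let $P_c\subset\R$ be the group of periods of $d^ch$ on $X_c$. It is finitely generated, and it is nonzero because $\Ol(X_c)=\C$. Suppose that $P_a\ne P_b$ for some $a<b$. Then $P_a$ lies in a proper subgroup of finite index of $P_b$. This subgroup defines a connected finite cover of $X_b$ in which the preimage of $X_a$ is disconnected. That contradicts Theorem \ref{outside} a), applied to the cover with the exhaustion $-\log(1-\alpha/b)$. So the period group of $d^ch$ on $X$ equals $P_a$. It has a subgroup of index $2$, which defines a connected double cover of $X$. This proves iii-b). \qed

\begin{rem}
Each set $W\cap\{\alpha=c\}$ is a decreasing intersection of connected compact sets $\overline{W_{ab}}$, and $Z$ is the decreasing intersection of the connected compact sets $\overline{X_c}$. The same is true on $X^*$. So all levels of the generating functions above are connected, including the critical ones, as was first shown in \cite[Theorem 3.1]{MST2}.
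\end{rem}

\section{Appendix}

Besides textbook properties of holomorphic and plurisubharmonic functions, the proof uses the following classical results.

\begin{itemize}
\item[(A1)] (\L ojasiewicz; see \cite[\S2]{BiM}.) A closed real analytic subset of a real analytic manifold is a locally finite disjoint union of connected real analytic submanifolds, those of top dimension being open in it. A relatively compact semianalytic set has finitely many connected components.

\item[(A2)] (Severi; see \cite[\S1.7]{BER}.) A real analytic CR function on a smooth real analytic hypersurface of a complex manifold extends holomorphically to a neighbourhood of the hypersurface.

\item[(A3)] (Grauert \cite{Gra}; see also \cite{Nar}.) A complex manifold with a smooth exhaustion that is strictly plurisubharmonic outside a compact set is a proper modification of a normal Stein space at finitely many points.

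\item[(A4)] (Narasimhan \cite{Nar}; see also \cite{FN}.) Let $\varphi$ be a continuous plurisubharmonic function on a Stein space $Y$, and let $U=\{\varphi<c\}$. Then $U$ is Stein and Runge in $Y$. That is, $\Ol(Y)$ is dense in $\Ol(U)$, and the $\Ol(Y)$-hull of every compact subset of $U$ lies in $U$.

\item[(A5)] (See \cite[Chapter 5]{Tay}.) On a compact connected smooth manifold with nonempty boundary, consider a real second order elliptic operator with smooth coefficients and no term of order zero. Every smooth function on the boundary has a unique smooth extension annihilated by the operator.

\item[(A6)] (Stein factorization; see \cite{Car}.) Let $f$ be a nonconstant holomorphic function on a connected complex manifold $\Omega$. If the connected components of the fibres of $f$ are all compact, then they are the fibres of a proper holomorphic map of $\Omega$ onto a Riemann surface.
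\end{itemize}

\end{document}
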